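\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Beeping a Maximal Independent Set under Adversarial Wake-Up\\
Takes $\Theta(\sqrt n)$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maximal independent sets (MIS) in anonymous beeping networks in which an
adversary decides when each node wakes up. Nodes know nothing about the network,
share no clock, and hear nothing while they beep. Afek, Alon, Bar-Joseph, Cornejo,
Haeupler and Kuhn showed that local convergence to an MIS in this model needs
$\Omega(\sqrt{n/\log n})$ rounds, and gave algorithms under additional assumptions.

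We determine the complexity of the problem without such assumptions: it is
$\Theta(\sqrt n)$. First, we raise the lower bound to $\Omega(\sqrt n)$, also for
radio networks with collision detection and unbounded messages. Second, we give a
beeping algorithm with a constant number of states in which, with high probability,
every node has its final output $O(\sqrt n)$ rounds after waking up. The bounds also
match for a single node: the optimal time for error probability $\delta$ is
$\Theta(\sqrt{n\log(1/\delta)/\log n})$ whenever $n^{-O(1)}\le\delta\le 1/50$.

\medskip\noindent
\textbf{Keywords:} Maximal Independent Set, Beeps, Radio Networks, Adversarial
Wake-Up, Uniform Algorithms
\end{abstract}

\section{Introduction}

A maximal independent set (MIS) of a network is a set of pairwise non-adjacent nodes
that contains a neighbor of every other node. Selecting one is a basic way to break
symmetry, and is often the first step in organizing a wireless network into clusters.

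We consider this task in the beeping model of Cornejo and Kuhn~\cite{CK}, where the
only information a listening node receives is whether some neighbor is emitting a
signal. Nodes join at times chosen by an adversary and run a \emph{uniform} algorithm,
one that is given no information about the network. The goal is \emph{local
convergence}: each node should reach its final output soon after its own wake-up,
however long other nodes keep arriving.

Afek, Alon, Bar-Joseph, Cornejo, Haeupler and Kuhn~\cite[Theorem~4.1]{AABCHK} proved
that this requires $\Omega(\sqrt{n/\log n})$ rounds. Their polylogarithmic algorithms
all work in stronger models, and their results leave the complexity of the original
problem open. To our knowledge, neither a better lower bound nor any upper bound has
been published since.

This paper closes the gap, in two parts. Section~\ref{sec:lower} shows that for every
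uniform algorithm there is a network in which, with probability at least $1-1/n$, some
node needs $\Omega(\sqrt n)$ rounds. Section~\ref{sec:upper} gives a uniform algorithm
in which, with high probability, no node needs more than $O(\sqrt n)$ rounds. The
algorithm is a finite automaton, converges to an MIS with probability one, and
tolerates an adversary that watches the execution. The lower bound uses a fixed
wake-up schedule and allows unbounded memory, long messages and collision detection.
So none of these resources changes the order of the running time.
Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering
\caption{Local convergence time of uniform algorithms}\label{tab}
\smallskip
\begin{tabular}{l|c|c}
Guarantee & Afek et al.~\cite{AABCHK} & This paper\\ \hline
All nodes, with constant or high probability &
$\Omega(\sqrt{n/\log n})$ & $\Theta(\sqrt n)$\\
Each node, with error $n^{-O(1)}\le\delta\le1/50$ & -- &
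$\Theta(\sqrt{n\log(1/\delta)/\log n})$
\end{tabular}
\end{table}

Here is the intuition for the bound. To delay a node $v$ for $T$ rounds, the adversary
can spend $s=n/T$ new nodes per round. It lets about $\log n$ of them be neighbors of
$v$, so that $v$ is almost sure to hear noise, and places these in a clique of size
$s$, so that each is unlikely to join the MIS. Then $v$ is left without an MIS neighbor
with probability about $\exp(-T\log n/s)$. This drops below $1/n$ only when $T$
reaches $\sqrt n$.

A matching algorithm must deny the adversary two savings. The first is to use the same
nodes again and again to defeat the neighbors of $v$. We add an \emph{attack} move,
which lets the center of a star eliminate all its leaves at once. This yields a
dichotomy: at any time, either $\Omega(s)$ nodes in expectation are about to fall
silent forever, or each established competitor wins with probability $\Omega(1/s)$,
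whatever its degree. The second saving is to use few neighbors of $v$ and bring in
reserves only when those fall silent. We prevent this with a delay between a node's
decision to compete and its first beep.

\section{Related Work}

With reliable message passing, an MIS can be found in $O(\log n)$ rounds by the
algorithms of Luby~\cite{Luby} and of Alon, Babai and Itai~\cite{ABI}. M\'etivier et
al.~\cite{MRSZ} achieve this with messages of constant size. Emek and
Wattenhofer~\cite{EW} give a polylogarithmic algorithm for networks of finite automata,
based on tournaments in which nodes toss coins until they drop out.

The use of beeps to compute an MIS was motivated in part by cell selection in the
fly~\cite{Science}. When all nodes start together and senders detect collisions,
Jeavons, Scott and Xu~\cite{JSX} need $O(\log n)$ rounds. Holzer and Lynch~\cite{HL}
prove bounds for individual nodes without sender collision detection, again with a
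simultaneous start. Giakkoupis and Ziccardi~\cite{GZ} analyze self-stabilizing
processes with few states, and Giakkoupis, Turau and Ziccardi~\cite{GTZ} obtain
self-stabilization in $O(\log n)$ rounds from a known degree bound. The beeping
algorithms in both papers use sender collision detection.

The closest work is that of Afek et al.~\cite{AABCHK}, whose lower bound appears
already in the preprint of Cornejo, Haeupler and Kuhn~\cite{CHK}. Their algorithms take
$O(\log^2 n)$ or $O(\log^3 n)$ rounds and assume a bound on $n$, wake-up by beeps, or
synchronized clocks. A related polynomial barrier occurs in single-hop radio networks,
where Jurdzi\'nski and Stachowiak~\cite{JS} show that uniform wake-up with local clocks
has complexity $\Theta(n/\log n)$.

We borrow several ideas. In the lower bound, the staggered cliques and the case
distinction according to how a node reacts to collisions are from~\cite{AABCHK,CHK}.
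The new ingredient is a random family of probe nodes, which replaces their pigeonhole
argument. In the algorithm, the coin-tossing race is in the spirit of~\cite{MRSZ,EW}.
Lemma~\ref{lem:win} is the counterpart of~\cite[Lemma~6]{GZ}, and counting eliminated
nodes by disjoint winning events follows~\cite{MRSZ}.

\section{Model}\label{sec:model}

The network is an undirected graph with $n\ge2$ nodes, and $N[v]$ consists of $v$ and
its neighbors. Time is divided into synchronous rounds. An adversary chooses the first
round of each node. Before that round the node is asleep and neither sends nor hears
anything. All nodes run the same program with independent random bits. They have no
input and do not know the global round number.

In the \emph{beeping model}, an awake node either beeps or listens in each round. A
listener learns whether at least one neighbor beeps, and a beeping node learns nothing.
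In the \emph{radio model with collision detection}, a node either transmits an
arbitrary message or listens. A listener hears silence, the message, or a collision,
according as zero, one, or more of its neighbors transmit. Every beeping algorithm can
be run in this model.

Each awake node maintains an output bit. The outputs \emph{converge to an MIS} if they
are eventually constant and the nodes with final output $1$ form an MIS of the graph
induced by the nodes that ever wake up. A node is \emph{$T$-late} if its output changes
after its first $T$ rounds, or if the outputs do not converge to an MIS. An algorithm
\emph{locally converges in $T$ rounds} if, with high probability, no node is $T$-late.
High probability means $1-n^{-a}$ for any prescribed constant $a$. Logarithms are to
base two.

As in the Las Vegas algorithms of~\cite{AABCHK}, a node need not know that its output
is final. A uniform algorithm cannot provide this knowledge
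(compare~\cite[Section~4.1]{AABCHK}). Indeed, an isolated node would have to declare
the output $1$ final within some fixed time with positive probability. With constant
probability, the two ends of an isolated edge would then act identically, hear only
silence, and both make this declaration. Among $n/2$ disjoint edges, an error would be
almost certain.

\section{Tight Lower Bound for Uniform Algorithms}\label{sec:lower}

In this section we work in the radio model with collision detection.

\begin{theorem}\label{thm:lower}
For every uniform algorithm there is a constant $c>0$ such that the following holds for
all sufficiently large $n$ and all $\delta\in[n^{-1/4},1/2]$. Let
\[
T=\Big\lfloor c\sqrt{n\log(1/\delta)/\log n}\Big\rfloor .
\]
There are an $n$-node graph, a fixed wake-up schedule and a node $v$ such that some
node is $T$-late with probability at least $1-1/n$, and $v$ is $T$-late with probability
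at least $\delta/20$. In particular, taking $\delta=n^{-1/4}$, local convergence
requires $\Omega(\sqrt n)$ rounds.
\end{theorem}

\begin{proof}
The random bits of a node determine two hypothetical runs. In its \emph{quiet run} it
hears silence whenever it listens, and in its \emph{noisy run} it hears a collision
whenever it listens. Let $\ell$ be the first round in which the quiet run transmits with
positive probability, and define $\ell'$ in the same way for the noisy run. Both depend
only on the algorithm, and may be infinite.

If $\ell=\infty$, almost surely nobody ever transmits. Wake up $\lfloor n/2\rfloor$
disjoint edges simultaneously. The output sequences are independent and identically
distributed, so they converge to an MIS with probability at most
$2^{-\lfloor n/2\rfloor}$, and we are done.

So let $\ell<\infty$. Choose a constant $p>0$ such that the quiet run transmits in
round $\ell$ with probability at least $p$, and so does the noisy run in round $\ell'$
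if $\ell'<\infty$. Put
\[
b=2\lceil 4\ln n/p\rceil,\qquad k=\lceil 2T/\ln(1/\delta)\rceil,\qquad
M=\lfloor n/4\rfloor .
\]
For large $n$ we have $k\ge2$, and hence $(1-1/k)^T\ge e^{-2T/k}\ge\delta$.

Take cliques $C_1,\dots,C_T$, and divide each $C_i$ into $k$ blocks
$C_i(1),\dots,C_i(k)$ of $b$ nodes. For small enough $c$ this uses $Tkb\le n/4$ nodes.
Add $M$ pairs of \emph{probes}, the two probes of a pair being adjacent. Each pair
receives an independent uniformly random vector $f\in\{1,\dots,k\}^T$, and both its
probes are joined to all nodes of $C_i(f_i)$, for every $i$. We number rounds by
integers so that the first round of the probes is round $1$. The rest of the
construction depends on $\ell'$.

\paragraph{Case 1: $\ell'=\infty$.}
Assign the quiet run to the nodes of $C_i$, and wake them so that their $\ell$-th round
is round $i$.

\paragraph{Case 2: $\ell'<\infty$.}
Add further blocks $B_i$ of $b$ nodes, for $2-\ell'\le i\le T$. For $i\le0$, assign the
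quiet run to the nodes of $B_i$, and wake them so that their $\ell$-th round is round
$i$. For $i\ge1$, assign the noisy run to the nodes of $B_i\cup C_i$, wake them so that
their $\ell'$-th round is round $i$, and join them to all nodes of
$B_{i-\ell'+1},\dots,B_{i-1}$. This adds $o(n)$ nodes.

\paragraph{The probes hear only collisions.}
In both cases, pad the graph with isolated nodes to size $n$. In their assigned runs,
the nodes of a block with subscript $i$ are silent before round $i$. Fewer than two of
them transmit in round $i$ with probability at most $2(1-p)^{b/2}\le2n^{-4}$. Assume that
this happens in no block.

We claim that nodes with subscript $i$ act as in their assigned runs up to and including
round $i$, and that probes follow their noisy runs through round $T$. This follows by
induction on the round. In Case~1 the probes are silent, so $C_i$ hears silence before
round $i$. In Case~2, the neighbors of a block $B_i$ with $i\le0$ have positive
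subscripts and are silent before round $1$. A node with subscript $i\ge1$ hears a
collision from $B_r$ in each round $r<i$ in which it is awake. In both cases, a probe
that listens in round $i\le T$ hears a collision from $C_i(f_i)$.

\paragraph{Many probes are late.}
The outputs of the probes after $T$ rounds of their noisy runs are independent of each
other and of the vectors $f$. Each equals $1$ with the same probability $\alpha$.

If $\alpha\ge1/2$, then by a Chernoff bound at least $M/8$ pairs have two outputs $1$,
except with probability $e^{-M/32}$. Each such pair contains a late node.

Suppose that $\alpha<1/2$. Say that a pair \emph{avoids} $g\in\{1,\dots,k\}^T$ if both
its outputs are $0$ and $f_i\ne g_i$ for all $i$. The pairs avoid a fixed $g$
independently, each with probability at least $\delta/4$. Hence \emph{every} $g$ is
avoided by at least $\delta M/8$ pairs, except with probability
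\[
k^Te^{-\delta M/32}\le\exp\big(O(\sqrt n\log n)-\Omega(n^{3/4})\big).
\]
If the outputs do not converge to an MIS, all nodes are late. If they converge to an MIS
$I$, then $I$ has at most one node in each $C_i$, so there is a vector $g$ with
$I\cap C_i\subseteq C_i(g_i)$ for all $i$. A pair that avoids $g$ has no neighbor in $I$
outside the pair. One of its probes therefore belongs to $I$, and that probe is late.

Thus, with probability at least $1-1/n$, at least $\delta M/8$ of the $2M$ probes are
late. By averaging, the same holds for some fixed choice of the vectors. For that
choice, some probe is late with probability at least $(1-1/n)\delta/16\ge\delta/20$.
\end{proof}

\section{An Optimal Uniform Algorithm}\label{sec:upper}

We now return to the beeping model. The adversary may choose wake-ups adaptively,
knowing the entire past of the execution but not the future coin tosses.

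\paragraph{Algorithm.}
Fix $L=40$ and $\eps=1/1000$. A node is \emph{idle}, \emph{waiting} or \emph{running},
and it outputs $1$ exactly while it is running. It has three kinds of coins: fair
\emph{start coins}, fair \emph{race coins}, and \emph{attack coins}, which are on with
probability $\eps$.

A node is idle when it wakes up. An idle node listens until it has heard five
consecutive silent rounds, and then it \emph{commits}. It waits silently for $L$ rounds,
ignoring what it hears, and tosses a start coin in the last of them. On heads it starts
running, and on tails it becomes idle again. The \emph{age} of a running node is the
number of rounds since this start. The node is \emph{mature} if its age is at least $L$.

A running node repeats a \emph{cycle} with three parts.
\begin{enumerate}
\item The \emph{race} consists of two-round \emph{frames}. In a frame the node beeps,
then listens, and appends the bit it hears ($1$ for a beep) to its \emph{record}. The
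record is empty when the race begins. The beginning of the race and the end of each
frame are \emph{boundaries}. If the record ends in $010$ at a boundary, the node is
\emph{forced} to end the race. Otherwise it tosses a race coin, runs another frame on
heads, and ends the race on tails.
\item The node sends a \emph{word}, beeping for $1$ and staying silent for $0$. If its
record ends in $11$ and its attack coin is on, it \emph{attacks} with the $14$-round word
$00\,11\,00\,11111111$. Otherwise it \emph{concedes} with the $6$-round word $111111$.
\item In the \emph{check}, the node listens for four rounds. It \emph{passes} if it
hears nothing and was mature when the check began. If it passes it begins a new cycle,
and otherwise it becomes idle.
\end{enumerate}
A node needs only the last three bits of its record and its age up to $L$, so the number
of states is constant.

\begin{algorithm}[ht]
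\caption{Uniform MIS under adversarial wake-up}\label{alg}
\begin{algorithmic}[1]
\Loop
  \State listen until five consecutive rounds are silent \Comment{Idle}
  \State stay silent for $L$ rounds \Comment{Waiting}
  \If{the start coin is heads} \Comment{Running, with output $1$}
    \Repeat
      \State $R\gets$ empty record
      \While{$R$ does not end in $010$ and the race coin is heads}
        \State beep; then listen and append the bit heard to $R$
      \EndWhile
      \If{$R$ ends in $11$ and the attack coin is on}
        \State send $00\,11\,00\,11111111$ \Comment{Attack}
      \Else
        \State send $111111$ \Comment{Concede}
      \EndIf
      \State listen for four rounds \Comment{Check}
    \Until{the check heard a beep or began at age less than $L$}
  \EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
The outputs of Algorithm~\ref{alg} converge to an MIS with probability one. There is an
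absolute constant $C$ such that, for $\exp(-n^{0.01})\le\delta\le1/2$ and
\[
T=\Big\lceil C\sqrt{n\log(1/\delta)/\log n}\,\Big\rceil,
\]
each node is $T$-late with probability at most $\delta$. In particular, the algorithm
locally converges in $O(\sqrt n)$ rounds.
\end{theorem}

In the analysis, \emph{time $t$} is the instant between rounds $t-1$ and $t$, and $\F_t$
is the history up to that time. We give each node an independent coin of each kind for
every round, whether or not it is used. A decision at a boundary at time $t$ uses the
coins of round $t$, which are not part of $\F_t$. A node is \emph{racing} at time $t$ if
it is at a boundary or in the middle of a frame. It \emph{attacks} or \emph{concedes at
time $t$} if its word begins in round $t$. Its cycle then ends at time $t+18$ or $t+10$,
respectively. A node is \emph{engaged} if it is waiting or running. All hidden constants
are absolute.

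\paragraph{Safety.}
We begin with four properties that hold in every execution.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If a node is running in round $t-1$, none of its neighbors commits at time $t$.
\item[(b)] If two neighbors are both engaged, their latest commitments are at most $L$
rounds apart. In particular, every engaged neighbor of a mature node is running.
\item[(c)] If a node passes a check at time $t$, then so does each of its neighbors that
is engaged at time $t$.
\item[(d)] If $w$ is forced at time $f$, then at some time $r\in\{f-6,f-5\}$ a neighbor
of $w$ attacks and no neighbor of $w$ concedes. At time $r$, node $w$ is already in its
current race.
\end{enumerate}
\end{lemma}

\begin{proof}
Every cycle begins with a beep and every word ends with one. Outside its checks, a
running node is silent for at most three consecutive rounds. So a node that is running in
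round $t-1$ has beeped in one of the rounds $t-5,\dots,t-1$. This gives (a), and (b)
follows from (a).

In (c), the passing node was mature at time $t-4$. By (a) and (b), the neighbor was
running throughout rounds $t-4,\dots,t-1$. It was silent in all four, so they were its
own check. As it is still engaged, it passed.

In (d), node $w$ heard $0,1,0$ in rounds $f-5,f-3,f-1$, so its race began by time $f-6$.
Some neighbor beeped in round $f-3$, but neither two rounds earlier nor two rounds later.
This beep is not in a run of four or more beeps. It is not in a frame either: the beep of
a frame is followed by another two rounds later unless the node attacks, and an attack
is preceded by at least two frames. So it is the third or fourth symbol of an attack,
which began at a time $r\in\{f-6,f-5\}$. A neighbor conceding at time $r$ would have
beeped in round $f-1$.
\end{proof}

We will often use the following consequence of (a) and (c).
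\begin{quote}
$(\ast)$\quad If a node's cycle ends while a neighbor $w$ is in the middle of a cycle,
then the node becomes idle, and it stays idle as long as $w$ runs.
\end{quote}

A node becomes \emph{stable} when it is racing, is mature, and has no engaged neighbor.
By (a) its neighbors never commit again, so it passes every later check and runs
forever. A node $v$ is \emph{settled} once $N[v]$ contains a stable node. The output of
a settled node never changes, and if all awake nodes are settled, their outputs describe
an MIS.

\paragraph{Termination.}
It remains to bound the time until a node is settled. Section~\ref{sec:race} estimates
the chance of winning a race. Section~\ref{sec:dich} proves the dichotomy described in
the introduction. Section~\ref{sec:settle} shows that a node with few engaged neighbors
gets to compete itself, and then adds up the chances over time.

\subsection{Winning a Race}\label{sec:race}

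The following terms refer to a time $t$ and are determined by $\F_t$. For a racing node
$z$, let $t_z\in\{t,t+1\}$ be its next boundary. For a waiting node $z$, let
$t_z\le t+L$ be the time at which it would start. A racing node is \emph{viable} if, given
$\F_t$, it has positive probability of not being forced at time $t_z$. A node is
\emph{live} if it is viable or waiting, and $d(z)$ is the number of live neighbors of
$z$. A viable node with a viable neighbor is \emph{contested}. Note that a running node
that is not viable ends its cycle by time $t+19$.

\begin{lemma}\label{lem:contest}
If $x$ is mature at time $t$ and running at all times in $[t,t+L]$, then $x$ is stable by
time $t+L$ or contested at some time in $[t,t+L]$.
\end{lemma}

\begin{proof}
Suppose that $x$ passes a check at a time in $(t,t+L]$. By Lemma~\ref{lem:basic}(c), all
its engaged neighbors begin a race together with it, so $x$ is stable or contested at
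that time. Otherwise $x$ remains in one race throughout $[t,t+22]$, and it is viable at
time $t$. If it has no viable neighbor at time $t$, then by $(\ast)$ it is stable by time
$t+19$.
\end{proof}

A live node $z$ is \emph{$\lambda$-long} if its race coins of rounds
$t_z,t_z+2,\dots,t_z+2(\lambda-1)$ are all heads. Given $\F_t$, this has probability
$2^{-\lambda}$, independently for different nodes. A live node that is not
$\lambda$-long fails to start or ends its cycle by time
$t+L+2(\lambda-1)+18=t+2\lambda+56$. So for $\lambda\ge1$, Lemma~\ref{lem:basic}(a) and
$(\ast)$ give:
\begin{quote}
$(\ast\ast)$\quad If $w$ is in the same race throughout $[t,\tau]$, then every neighbor of
$w$ that is engaged at a time in $[t+2\lambda+56,\tau]$ is live at time $t$ and
$\lambda$-long.
\end{quote}

Next we show that attacks rarely do harm, because a simultaneous concession hides them.
Let $w$ be racing at time $t$. Call a time $r\ge t$ \emph{bad} for $w$ if $w$ is still in
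the same race at time $r$, some neighbor attacks at time $r$, and no neighbor concedes at
time $r$.

\begin{lemma}\label{lem:bad}
Given $\F_t$ and all coins of $w$, the probability that some time is bad for $w$ is at
most $72\eps$.
\end{lemma}

\begin{proof}
Let $k_r$ be the number of neighbors of $w$ that are at a boundary at time $r$, with
$k_r=0$ once $w$ has left its race. Given the past, each of these nodes independently
attacks with probability at most $\eps/2$ and concedes with probability at least $1/4$.
So $r$ is bad with conditional probability at most
$(\eps/2)k_r(3/4)^{k_r-1}\le\eps$.

By Lemma~\ref{lem:basic}(a) and $(\ast)$, no neighbor begins a race after time $t+L$ while
$w$ is in its race. For $r\ge t+L$ we therefore have $k_{r+2}\le k_r$, and if $k_r>0$ the
inequality is strict with conditional probability at least $1/2$. On each parity class of
these times, each positive value is thus taken at most twice in expectation. The expected
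number of bad times is at most
\[
\eps L+4\cdot\frac\eps2\sum_{k\ge1}k(3/4)^{k-1}=\eps(L+32)=72\eps. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:survive}
Let $w$ be contested at time $t$, let $u$ be a live neighbor of $w$, and put
$\tau=t_w+2\mu$ for an integer $\mu\ge28$. Given $\F_t$ and that $w$ is $\mu$-long, with
probability at least $1/8$ the history up to time $\tau$ has the following properties.
Node $u$ is not $1$-long, $w$ is still in the same race at time $\tau$, and $w$ cannot be
forced in this race except after a neighbor has attacked at a time $r\ge\tau$.
\end{lemma}

\begin{proof}
Let $z$ be a viable neighbor of $w$. We impose three conditions on the coins of nodes
other than $w$.

First, we ensure that $w$ is not forced at time $t_w$. Since $w$ is viable, this needs
attention only if $t_w=t+1$ and its record ends in $01$. Then some neighbor beeps in round
$t$ with positive probability. That neighbor certainly beeps if its attack coin of round
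$t$ is off, and we require this. Second, we require that the race coin of $z$ in round
$t_z$ is tails and its attack coin is off. Then $z$ concedes, and beeps throughout rounds
$t+1,\dots,t+5$. Third, we require that the race coin of $u$ in round $t_u$ is tails.

These conditions are compatible and have probability at least $(1-\eps)^2/4$. By
Lemma~\ref{lem:bad}, with probability at least $(1-\eps)^2/4-72\eps>1/8$ they hold and no
time in $[t,\tau)$ is bad for $w$. Suppose that in this event $w$ is forced at a time $f$
of its current race, so that $f\ge t+2$. Take $r$ from Lemma~\ref{lem:basic}(d). If $r<t$,
then $t+1\le f-1\le t+4$, and $w$ heard $z$ in round $f-1$, which is impossible. So $r$ is
bad, and hence $r\ge\tau$. As $w$ is $\mu$-long, it remains in its race until time $\tau$.
\end{proof}

For integers $1\le s\le n$, put
\[
\lambda(s)=\lceil\log(64s)\rceil,\qquad \rho(s)=2^{-\lambda(s)},\qquad
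\Lambda=2\lambda(n)+80 .
\]
Thus $1/(128s)\le\rho(s)\le1/(64s)$ and $\Lambda=\Theta(\log n)$. A node \emph{retires at
time $t$} if it is engaged at time $t$, is idle throughout $[t+58,t+\Lambda]$, and has a
stable neighbor at time $t+\Lambda$. Such a node is idle forever from time $t+58$ on. If
$D_t$ is the number of nodes that retire at time $t$, then $D_t$ is determined by
$\F_{t+\Lambda}$ and
\begin{equation}\label{eq:budget}
\sum_t D_t\le58n .
\end{equation}

\begin{lemma}\label{lem:win}
At time $t$, let $w$ be contested, let $u$ be a live neighbor of $w$, and let $W$ be a set
of live nodes. Suppose that $d(w),|W|\le s\le n$. There is an event $A(w,u,W,s)$, of
probability at least $2^{-32}\rho(s)$ given $\F_t$, in which $w$ is $\lambda(s)$-long, no
node of $W\setminus\{w\}$ is $\lambda(s)$-long, $w$ is stable by time $t+\Lambda$, and $u$
retires at time $t$.
\end{lemma}

\begin{proof}
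Write $\lambda=\lambda(s)$ and condition on $w$ being $(\lambda+28)$-long. The probability
that a live neighbor of $w$ or a node of $W\setminus\{w\}$ is $\lambda$-long is at most
$2s\rho(s)\le1/32$. So with probability at least $1/16$ there is no such node and the
conclusion of Lemma~\ref{lem:survive} holds for $\mu=\lambda+28$. By $(\ast\ast)$, $w$ is
then stable by time $t+2\lambda+56$, and $u$ is idle from time $t+58$ on.
\end{proof}

For distinct $w,w'\in W$, the events $A(w,u,W,s)$ and $A(w',u',W,s')$ are disjoint. Indeed,
if $s\le s'$, the second event makes $w'$ $\lambda(s)$-long, which the first forbids.

\subsection{Sparse and Dense Times}\label{sec:dich}

A viable node $x$ is \emph{$s$-promising} at time $t$ if
\[
\Pr[\,x\text{ is $\lambda(s)$-long and is stable by time }t+\Lambda\mid\F_t\,]
\ge c_0\rho(s),\qquad c_0=2^{-46}.
\]
By Lemma~\ref{lem:win}, a contested node with $d(x)\le s$ is $s$-promising. The purpose of
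the attack is to extend this to nodes of large degree. Call time $t$ \emph{$s$-sparse} if
\begin{enumerate}
\item[(S1)] fewer than $2s$ mature viable nodes $z$ have $d(z)>s$, and
\item[(S2)] fewer than $s^2$ edges join two viable nodes $z,z'$ with $d(z),d(z')\le s$.
\end{enumerate}
Otherwise call it \emph{$s$-dense}.

\begin{lemma}\label{lem:sparse}
At an $s$-sparse time $t$, every contested node $x$ of age at least $3L$ is $s$-promising.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(s)$, $\rho=\rho(s)$ and $\tau=t_x+2\lambda+56$. Condition on $x$
being $(\lambda+28)$-long. The probability that two adjacent mature viable nodes other
than $x$ are both $\lambda$-long is at most $2s\rho+s^2\rho^2<1/16$. So with probability
at least $1/16$ there is no such pair and the conclusion of Lemma~\ref{lem:survive} holds
for $x$ at time $\tau$. Fix such a history $\F_\tau$. It suffices to show that $x$ is now
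stable by time $\tau+22\le t+\Lambda$ with probability at least $2^{-14}$.

Suppose first that no neighbor of $x$ is racing at time $\tau$. Then no neighbor attacks
again while $x$ races, so $x$ is not forced. With probability $2^{-9}$ it runs nine more
frames, and by $(\ast)$ it is stable by time $\tau+18$.

Now suppose that some neighbor is racing at time $\tau$, and let $y$ be any such neighbor.
By $(\ast)$ and $(\ast\ast)$, $y$ has been in the same race since time $t$ and is
$\lambda$-long. By $(\ast\ast)$ applied to $y$, each neighbor of $y$ that is engaged at
time $\tau$ is live at time $t$ and $\lambda$-long. By Lemma~\ref{lem:basic}(b), this
neighbor and $y$ were both mature at time $t$. So the neighbor must be $x$. Thus, from
time $\tau$ on, the racing neighbors of $x$ hear only $x$.

Choose one of them. With probability at least
$\frac{1-\eps}{2}\cdot\frac14\cdot\frac\eps2>2^{-14}$, it concedes at its next boundary,
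while $x$ runs two frames and then attacks at time $r=\tau+4$. These moves are available
to $x$ because it hears the concession in both frames.

Node $x$ is then silent in rounds $r-1,r,r+1$, beeps in rounds $r+2,r+3$, and is silent in
rounds $r+4,r+5$. Consider a neighbor at a boundary $r'\ge r$. Its last two observations
were made in rounds $r'-3$ and $r'-1$. If $r'\le r+4$, one of them is $0$, so it cannot
attack. If $r'\in\{r+5,r+6\}$, its record ends in $010$, so it concedes. Hence every
neighbor that is racing at time $r$ ends its cycle by time $r+16$. Every other engaged
neighbor began its word before time $r$ and ends its cycle by time $r+17$. All of them
become idle by $(\ast)$, and none beeps after round $r+12$. So $x$ passes its check in
rounds $r+14,\dots,r+17$ and is stable at time $r+18=\tau+22$.
\end{proof}

At a dense time, many nodes retire. We truncate their number in order to obtain
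concentration later. Put $m=\lceil n^{0.9}\rceil$, and assume from now on that $n$ is
sufficiently large.

\begin{lemma}\label{lem:dense}
If $s\le n^{0.7}$ and time $t$ is $s$-dense, then $\E[\min(D_t,m)\mid\F_t]=\Omega(s)$.
\end{lemma}

\begin{proof}
All expectations are conditional on $\F_t$. We first show that every set $W$ of contested
nodes satisfies
\begin{equation}\label{eq:cover}
\E\min(D_t,m)=\Omega\bigg(\sum_{w\in W}\frac{\min(d(w),m)}{\max(d(w),|W|)}\bigg).
\end{equation}
For each $w\in W$, choose $\min(d(w),m)$ live neighbors $u$ and consider the events
$A(w,u,W,\max(d(w),|W|))$. Events with different $w$ are disjoint, so at most
$\min(D_t,m)$ of the events occur. Summing their probabilities gives~\eqref{eq:cover}.

\emph{Case 1: (S2) fails.} Let $H$ be a graph formed by exactly $s^2$ of the edges counted
in (S2). For each ordered pair $(w,u)$ adjacent in $H$, consider $A(w,u,W_u,s)$, where
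$W_u$ is the set of live neighbors of $u$. Let $Y$ be the number of these events that
occur. Events with the same $u$ are disjoint, so $Y\le D_t$. Also $\E Y=\Omega(s)$. Let
$Z$ be the sum of $\deg_H(w)$ over the $\lambda(s)$-long nodes $w$ of $H$. Then $Y\le Z$,
$\E Z=2s^2\rho(s)\le s$, and
$\operatorname{Var}Z\le\rho(s)\sum_w\deg_H(w)^2\le s^2$. Since $s=o(m)$,
\[
\E\min(D_t,m)\ge\E Y-\E[Y^2]/m\ge\Omega(s)-2s^2/m=\Omega(s).
\]

\emph{Case 2: at least $s$ mature viable nodes $w$ have $s<d(w)\le m$.} The live neighbors
of a mature node are viable, so these nodes are contested. Apply~\eqref{eq:cover} to $s$
of them.

\emph{Case 3: at least $m/2$ contested nodes $w$ have $d(w)>m$.} For the set of these
nodes, the sum in~\eqref{eq:cover} is at least $m^2/(2n)\ge s/2$.

\emph{Case 4: none of the above.} Then (S1) fails, and we can choose $s$ mature viable
nodes $u$ with $d(u)>m$. All live neighbors of such a node are contested. Since Case~3
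does not apply, $u$ has a set $W_u$ of $\lceil m/2\rceil$ contested neighbors $w$ with
$d(w)\le m$. The events $A(w,u,W_u,m)$ for $w\in W_u$ are disjoint, so $u$ retires with
probability $\Omega(1)$. Summing over the $s\le m$ chosen nodes completes the proof.
\end{proof}

\subsection{Settling a Node}\label{sec:settle}

Fix a node $v$. The next lemma is where the waiting period is needed: $v$ can notice a gap
in the noise before any newcomer is able to fill it.

\begin{lemma}\label{lem:gap}
Suppose that at time $t$ node $v$ is awake and at most $j$ nodes of $N[v]$ are engaged.
Given $\F_t$, with probability at least $2^{-5j}$, node $v$ commits at a time in
$[t-L,t+L]$ or is settled by time $t+2L$.
\end{lemma}

\begin{proof}
If $v$ is waiting there is nothing to prove, so assume it is not. Let $U$ be the set of
nodes of $N[v]$ that are engaged at time $t$. We prescribe at most five coins for each
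node of $U$. The prescriptions for a round depend only on the past, and each prescribed
outcome has probability at least $1/2$. So all are met with probability at least
$2^{-5j}$.

Let the waiting nodes of $U$ fail to start, and let its racing nodes concede at their next
boundary. Every running node of $U$ ends its current cycle by time $t+18$. Consider a time
$r\in(t,t+18]$ at which some of them pass the check of that cycle. By
Lemma~\ref{lem:basic}(c), their engaged neighbors also begin a race at time $r$.

Suppose that one of the passing nodes, $y$, has no engaged neighbor outside $U$. Let $y$
run a frame at time $r$, and let its engaged neighbors concede. They are silent from round
$r+6$ on and become idle at time $r+10$, whereas the check of $y$ cannot begin before time
$r+8$. So $y$ is stable by time $r+28\le t+2L$, and $v$ is settled.

Otherwise, choose for each passing node an engaged neighbor outside $U$. Let the chosen
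neighbors run a frame at time $r$, and let the passing nodes of $U$ concede. By $(\ast)$,
the latter become idle at time $r+10$.

If the first alternative never arises, all nodes of $U$ that were running at time $t$ have
stopped by time $t+28$. A node that commits after time $t$ cannot start until after time
$t+L$. So no node of $N[v]$ runs in rounds $t+28,\dots,t+32$, and $v$ commits at a time in
$(t,t+33]$.
\end{proof}

\begin{lemma}\label{lem:age}
Given $\F_t$, a node that commits at time $t$ is running with age $5L$ at time $t+6L$ with
probability at least $c_1=2^{-102}$.
\end{lemma}

\begin{proof}
With probability $2^{-101}$ it starts and its first $100$ race coins are heads. By
Lemma~\ref{lem:basic}(d), it can be forced in this race only if some time from its start
on is bad for it. By Lemma~\ref{lem:bad}, this has conditional probability less than $1/2$.
\end{proof}

The chances offered by promising nodes at nearby times are dependent, since each takes up
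to $\Lambda$ rounds to resolve. A second moment argument lets us add them up without
losing a factor $\Lambda$.

\begin{lemma}\label{lem:sum}
Let $k\Lambda\le s\le n$, and let $J$ be a finite interval of times. For $t\in J$, let
$X_t\subseteq N[v]$ be determined by $\F_t$, and either be empty or consist of $k$ nodes
that are $s$-promising at time $t$. The probability that at least $q$ of these sets are
nonempty and $v$ is not settled by time $\max J+\Lambda$ is at most
$2\exp(-\Omega(qk/s))$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(s)$ and $\rho=\rho(s)$. Divide $J$ into consecutive blocks of
$\Lambda$ times, the last possibly shorter. Fix a block $B$ and condition on the history
at its beginning. Put $\xi=\rho\sum_{t\in B}|X_t|\le1$. Let $I_{t,x}$ indicate that
$x\in X_t$ and that $x$ is $\lambda$-long with respect to time $t$. Let
$Z=\sum_{t\in B}\sum_xI_{t,x}$, and let $Z'$ count only those terms for which $x$ is also
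stable by time $t+\Lambda$. Then $\E Z=\E\xi$ and $\E Z'\ge c_0\E\xi$.

Condition on $\F_t$ and on $I_{t,x}=1$. Among the coins of round $t$ and later, this fixes
only $\lambda$ race coins of $x$. For $t'\ge t$, condition further on $\F_{t'}$. A node of
$X_{t'}$ other than $x$ is $\lambda$-long with respect to $t'$ with probability $\rho$. For
$x$ itself the probability is at most $\rho+2^{-\lfloor(t'-t)/2\rfloor}$, since at least
$\min(\lambda,\lfloor(t'-t)/2\rfloor)$ of the fixed coins belong to rounds before $t'$.
Therefore
\[
\E[Z^2]\le2\Big(\rho k\Lambda+\sum_{i\ge0}2^{-\lfloor i/2\rfloor}\Big)\E Z\le10\,\E\xi .
\]
As $Z'\le Z$, the Cauchy--Schwarz inequality gives $\Pr[Z'>0]\ge2\eta\,\E\xi$, where
$\eta=c_0^2/20$. Since $e^{\eta\xi}\le1+2\eta\xi$, it follows that
\[
\E\big[e^{\eta\xi}\,\mathbf 1_{Z'=0}\big]\le\E[e^{\eta\xi}]-\Pr[Z'>0]\le1 .
\]

Both $\xi$ and $Z'$ are determined within $2\Lambda$ rounds of the beginning of $B$. So the
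product of the variables $e^{\eta\xi}\mathbf 1_{Z'=0}$ over the even-numbered blocks has
expectation at most one, and likewise over the odd-numbered blocks. In the event of the
lemma, $Z'=0$ in every block, and one of the two products is at least $e^{\eta\rho kq/2}$.
Markov's inequality finishes the proof.
\end{proof}

Elsewhere we can afford to lose a factor $\Lambda$, and a standard estimate suffices.

\begin{lemma}\label{lem:conc}
For $t$ in a finite interval, let $\xi_t\in[0,1]$ be determined by $\F_{t+\Lambda}$. Except
with probability $\Lambda\exp(-n^{0.05})$,
\[
\sum_t\xi_t\ge\frac12\sum_t\E[\xi_t\mid\F_t]-\Lambda n^{0.05}.
\]
\end{lemma}

\begin{proof}
Since $e^{-x}\le1-x/2$ on $[0,1]$, the variable $\exp(\frac12\E[\xi_t\mid\F_t]-\xi_t)$ has
expectation at most one given $\F_t$. Multiply these variables over each residue class
modulo $\Lambda$, and use Markov's inequality and a union bound.
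\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By adding isolated nodes and increasing $C$, we may assume that $n$ is large. Fix a history
up to a time $t_0$ at which $v$ is awake, and let $\sqrt{n/\log n}\le T\le n^{0.51}$. Let
$\mathcal U$ be the event that $v$ is not settled by time $t_0+T$. We prove that
\begin{equation}\label{eq:tail}
\Pr[\mathcal U]\le2\exp\big(-\Omega(T^2\log n/n)\big)+\exp(-n^{0.04}).
\end{equation}

Let $J=[t_0,t_0+T-\Lambda]$ and $J_0=[t_0+T/3,t_0+2T/3]$, and let $J_1$ be $J_0$ extended
by $6L$ on both sides. Put $j=\lfloor(\log n)/500\rfloor$. Call a time
\begin{itemize}
\item \emph{thin} if at most $j$ nodes of $N[v]$ are engaged;
\item \emph{busy} if at least $j/(12L)$ nodes of $N[v]$ commit at that time;
\item \emph{crowded} if at least $c_1j/(24L)$ nodes of $N[v]$ are running with age at least
$5L$.
\end{itemize}
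Apply Lemma~\ref{lem:conc} to the following four sequences:
\begin{enumerate}
\item[(i)] $\min(D_t,m)/m$, for $t\in J$;
\item[(ii)] the indicator that $t$ is busy and $t+6L$ is crowded, for $t\in J_1$;
\item[(iii)] the indicator that $t$ is thin and the conclusion of Lemma~\ref{lem:gap} holds,
for $t\in J_0$;
\item[(iv)] the indicator that $v$ commits at time $t$ and has age $5L$ at time $t+6L$, for
$t\in J_1$.
\end{enumerate}
Except with probability $4\Lambda\exp(-n^{0.05})$, all four inequalities hold. We consider
only executions in $\mathcal U$ for which they do. By (i), Lemma~\ref{lem:dense}
and~\eqref{eq:budget}, and since $\Lambda n^{0.05}\le n/m$,
\begin{equation}\label{eq:fewdense}
\text{for every $s\le n^{0.7}$, only $O(n/s)$ times in $J$ are $s$-dense.}
\end{equation}

\emph{Case 1: at least half of the times in $J_0$ are not thin.} At such a time, either
$j/2$ nodes of $N[v]$ have age at least $5L$, or $j/2$ nodes of $N[v]$ have committed
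within the last $6L$ times. So the time is crowded, or one of the last $6L$ times is busy.
Hence $J_1$ contains $\Omega(T)$ crowded times or $\Omega(T)$ busy times.

By Lemma~\ref{lem:age}, the expected fraction of the nodes committing at a busy time $t$
that reach age $5L$ is at least $c_1$. With probability at least $c_1/2$ this fraction is
at least $c_1/2$, and then $t+6L$ is crowded. By (ii), there are therefore $\Omega(T)$
crowded times in either case, all within distance $12L$ of $J_0$.

Since $v$ is not settled, Lemma~\ref{lem:contest} shows that for each crowded time $t$
there is a time in $[t-L,t]$ at which at least
\[
k=\Big\lceil\frac{c_1j}{24L(L+1)}\Big\rceil=\Theta(\log n)
\]
nodes of $N[v]$ are contested and have age at least $4L$. This gives $\Omega(T)$ distinct
times in $J$. Put $s=\lceil Kn/T\rceil$ for a sufficiently large absolute constant $K$, so
that $k\Lambda\le s\le n^{0.7}$. By~\eqref{eq:fewdense}, at least half of these times are
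$s$-sparse. By Lemma~\ref{lem:sparse}, there are thus $\Omega(T)$ times in $J$ at which
$N[v]$ contains $k$ nodes that are $s$-promising. Let $X_t$ consist of $k$ such nodes
whenever they exist. By Lemma~\ref{lem:sum}, the executions of this case have total
probability at most
\[
2\exp(-\Omega(Tk/s))=2\exp\big(-\Omega(T^2\log n/n)\big).
\]

\emph{Case 2: at least half of the times in $J_0$ are thin.} We have
$2^{-5j}\ge n^{-0.01}$. By Lemma~\ref{lem:gap} and (iii), $v$ commits $\Omega(Tn^{-0.01})$
times in $J_1$. By Lemma~\ref{lem:age} and (iv), it reaches age $5L$ after
$\Omega(Tn^{-0.01})$ of these commitments. By Lemma~\ref{lem:contest}, there are then at
least $n^{0.48}$ times in $J$ at which $v$ is contested and has age at least $4L$.

Put $s_1=\lceil n^{0.3}\rceil$ and $s_2=\lceil n^{0.6}\rceil$. By~\eqref{eq:fewdense}, all
but $O(n^{0.4})$ of these times are $s_2$-sparse. Consider one that is. If $d(v)\le s_1$,
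then $v$ is $s_1$-promising. Otherwise $v$ has $s_1$ live neighbors. They are contested
and have age at least $3L$, so they are $s_2$-promising by Lemma~\ref{lem:sparse}. One of
the two alternatives occurs $\Omega(n^{0.48})$ times. Apply Lemma~\ref{lem:sum} with
$(k,s)=(1,s_1)$ and with $(k,s)=(s_1,s_2)$. The executions of this case have total
probability at most $4\exp(-\Omega(n^{0.18}))$.

This proves~\eqref{eq:tail}. Take $t_0$ to be the time at which $v$ wakes up. For the value
of $T$ in the theorem, with $C$ large enough, the right side of~\eqref{eq:tail} is at most
$\delta$. Moreover,~\eqref{eq:tail} holds after every history in which $v$ is awake.
Applying it to consecutive intervals shows that every node that wakes up is eventually
settled with probability one. So the outputs converge to an MIS almost surely, and $v$ is
$T$-late with probability at most $\delta$. Finally, take $\delta=n^{-a-1}$ and a union
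bound over the nodes. With probability at least $1-n^{-a}$, every node has its final
output within $O(\sqrt n)$ rounds of waking up.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together give both rows of Table~\ref{tab},
in the beeping model and in the radio model with collision detection. For the second row,
apply Theorem~\ref{thm:lower} with $\max(25\delta,n^{-1/4})$ in place of $\delta$.

\begin{thebibliography}{99}

\bibitem{AABCHK}
Y.~Afek, N.~Alon, Z.~Bar-Joseph, A.~Cornejo, B.~Haeupler and F.~Kuhn.
Beeping a maximal independent set.
\emph{Distributed Computing} 26 (2013), 195--208. arXiv:1206.0150.

\bibitem{Science}
Y.~Afek, N.~Alon, O.~Barad, E.~Hornstein, N.~Barkai and Z.~Bar-Joseph.
A biological solution to a fundamental distributed computing problem.
\emph{Science} 331 (2011), 183--185.

\bibitem{ABI}
N.~Alon, L.~Babai and A.~Itai.
A fast and simple randomized parallel algorithm for the maximal independent set problem.
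\emph{Journal of Algorithms} 7 (1986), 567--583.

\bibitem{CHK}
A.~Cornejo, B.~Haeupler and F.~Kuhn.
Computing a maximal independent set using beeps. arXiv:1108.1926, 2011.

\bibitem{CK}
A.~Cornejo and F.~Kuhn.
Deploying wireless networks with beeps. In \emph{Proc.\ DISC}, 2010.

\bibitem{EW}
Y.~Emek and R.~Wattenhofer.
Stone age distributed computing. In \emph{Proc.\ PODC}, 2013.

\bibitem{GTZ}
G.~Giakkoupis, V.~Turau and I.~Ziccardi.
Self-stabilizing MIS computation in the beeping model.
In \emph{Proc.\ DISC}, 2024. arXiv:2405.04266.

\bibitem{GZ}
G.~Giakkoupis and I.~Ziccardi.
Distributed self-stabilizing MIS with few states and weak communication.
In \emph{Proc.\ PODC}, 2023. arXiv:2301.05059.

\bibitem{HL}
S.~Holzer and N.~Lynch.
Beeping a maximal independent set fast. arXiv:1704.07133, 2017.

\bibitem{JSX}
P.~Jeavons, A.~Scott and L.~Xu.
Feedback from nature: simple randomised distributed algorithms for maximal independent
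set selection and greedy colouring.
\emph{Distributed Computing} 29 (2016), 377--393.

\bibitem{JS}
T.~Jurdzi\'nski and G.~Stachowiak.
Probabilistic algorithms for the wake-up problem in single-hop radio networks.
\emph{Theory of Computing Systems} 38 (2005), 347--367.

\bibitem{Luby}
M.~Luby.
A simple parallel algorithm for the maximal independent set problem.
\emph{SIAM Journal on Computing} 15 (1986), 1036--1053.

\bibitem{MRSZ}
Y.~M\'etivier, J.~M.~Robson, N.~Saheb-Djahromi and A.~Zemmari.
An optimal bit complexity randomized distributed MIS algorithm.
\emph{Distributed Computing} 23 (2011), 331--340.

\end{thebibliography}
\end{document}
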